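\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\V}{\mathcal V}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\ind}{\mathbf 1}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}
\title{\bf A semiparametric estimator of the memory parameter of LARCH processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We estimate the memory parameter $d$ of a LARCH$(\infty)$ process whose coefficients are only known to satisfy $a_j=c\,j^{d-1}(1+O(j^{-\beta}))$, with $\beta\ge1$. A least squares fit to the absolute values recovers the sign of the volatility at most dates, and at those dates the model is exactly a linear regression. The resulting estimator converges at the rate $n^{-\beta/(1+2\beta-2d)}$, and an undersmoothed version is asymptotically normal. This holds for every $d\in(0,1/2)$, with four moments and without access to the infinite past. The results remain true when a positive floor is added to the volatility, and in that case the rate is shown to be minimax.
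\end{abstract}

\section{Introduction}
The Linear ARCH (LARCH) equation of Robinson (1991) reads
$$X_t=\xi_t\Big(a_0+\sum_{j\ge1}a_jX_{t-j}\Big),\qquad t\in\Z,$$
with an i.i.d.\ noise $(\xi_t)$. When $a_j\sim c\,j^{d-1}$ with $0<d<1/2$, and under moment conditions, the squares of the solution have covariances of order $t^{2d-1}$ (Giraitis {\it et al.}, 2000a). We ask how to estimate $d$ from $(X_1,\dots,X_n)$ when no parametric form is given for $(a_j)$. The question matters in applications. On the same CAC40 returns, Bardet (2021) finds $\widehat d=0.488$ with $a_j=c\,j^{d-1}$ and $\widehat d=0.346$ with $a_j=c\,j^{d-1}(1+c'/j)$, and the two $95\%$ confidence intervals are disjoint.

Semiparametric estimation of $d$ is well understood for linear processes (Robinson, 1995; Giraitis {\it et al.}, 1997) and for stochastic volatility models (Deo and Hurvich, 2001; Hurvich {\it et al.}, 2005). The volatility results rely on an additive decomposition of $\log X_t^2$, which LARCH processes lack. For LARCH processes the problem was taken up by Giraitis {\it et al.} (2000b). They considered estimators of rescaled range type, whose known rate is logarithmic, and examined spectral estimators by simulation. Levine {\it et al.} (2009) also discuss a local Whittle estimator. The limit theorems of Beran and Sch\"utzner (2009), Francq and Zako\"ian (2010), Truquet (2014), Grublyt\.e {\it et al.} (2017) and Bardet (2021) are all parametric. To our knowledge, no semiparametric estimator of $d$ has been shown to have a polynomial rate or a limit law in this model.

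We construct such an estimator. The starting point is the idea of Bardet (2021): normalize the noise by $\E|\xi_0|=1$, and fit $|X_t|$ by least squares. This contrast never divides by the volatility, which may be arbitrarily small, and so it can be minimized over an infinite dimensional set. It has a further property that is decisive here: once the sign of the volatility is known, it is the contrast of a {\it linear} regression. A merely consistent preliminary fit gives that sign without error on an observable set of dates of density tending to one. On this set, predictable weights remove the unknown short lags and the unobserved past, and $d$ is obtained by comparing two ranges of long lags.

The use of estimated signs, with small amplitudes discarded, is familiar in phase retrieval (Wang {\it et al.}, 2018). Our weights are a blockwise form of the online decorrelation of Deshpande {\it et al.} (2018, 2019). The coupling is of the kind used by Wu (2005), and the lower bound follows the two-point scheme of Hall and Welsh (1984) and Giraitis {\it et al.} (1997).

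Section \ref{S2} describes the model. Section \ref{S3} defines the estimator and states the results, which are proved in Section \ref{S4}.

\section{Semiparametric LARCH$(\infty)$ processes}\label{S2}
Write $\|b\|^2=\sum_{j\ge0}b_j^2$ for a sequence $b$, $\|Z\|_p=(\E|Z|^p)^{1/p}$ for a random variable $Z$, and $\F_t=\sigma(\xi_s,\,s\le t)$. We work with the equation
\begin{equation}\label{model}
X_t=\xi_t\,Q(M_t),\qquad M_t=a_0+\sum_{j\ge1}a_jX_{t-j},
\end{equation}
which belongs to the family of Doukhan {\it et al.} (2016).

\medskip\noindent{\bf Assumption A:}
\begin{itemize}
\item The $\xi_t$ are i.i.d., centered and without atoms, with $\|\xi_0\|_1=1$ and $\|\xi_0\|_4<\infty$.
\item Either $Q(x)=x$ (the LARCH process, for which we set $\nu=0$), or $Q(x)=\nu+|x|$ with a known $\nu\ge0$.
\end{itemize}
In both cases $\E[\,|X_t|\mid\F_{t-1}]=\sigma_t:=\nu+|M_t|$. Put $\mu=\E\xi_0^2>1$ and $v=\E X_0^2=\mu\,\E\sigma_0^2$.

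Fix $\beta\ge1$, $K>1$, $0<\underline d<\overline d<1/2$, and $r>0$ such that $\lambda:=3r\|\xi_0\|_4^2<1$. Let $\A$ be the set of sequences $a$ satisfying $K^{-1}\le a_0\le K$, $\sum_{j\ge1}a_j^2\le r$ and
\begin{equation}\label{class}
|a_j-c\,j^{d-1}|\le K\,j^{d-1-\beta}\qquad\mbox{for all }j\ge1,
\end{equation}
for some $c$ and $d=d(a)$ with $K^{-1}\le|c|\le K$ and $\underline d\le d\le\overline d$. For $a\in\A$, equation \eqref{model} has a unique stationary causal solution in $L^4$ (Lemma \ref{L1}). We observe $(X_1,\dots,X_n)$ from this solution.

\begin{remark}\rm
For a LARCH process, rescaling the noise multiplies all the $a_j$ by a constant and leaves $d$ unchanged. For Gaussian noise, the restriction on $r$ amounts to $3\sqrt3\,\mu\sum_{j\ge1}a_j^2<1$, which is weaker than the fourth moment condition of Bardet (2021).
\end{remark}

Condition \eqref{class} holds with $\beta=1$ and a suitable $K$ in the usual examples:
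\begin{enumerate}
\item the two specifications $c\,j^{d-1}$ and $c\,j^{d-1}(1+c'/j)$ mentioned above;
\item weights proportional to the moving average coefficients of a FARIMA$(p,d,q)$ process, whatever the orders $p$ and $q$;
\item any modification of finitely many of these coefficients.
\end{enumerate}

\section{An estimator of the memory parameter}\label{S3}
Assumption A is in force throughout. The true sequence $a\in\A$ may depend on $n$, so all asymptotic statements are uniform over $\A$. Set
$$\gamma=\frac{1-2\overline d}4,\qquad N=\lfloor n^{\gamma/4}\rfloor,\qquad L=\Big\lfloor \frac n{2N}\Big\rfloor,\qquad n_0=n-NL\sim \frac n2 .$$

\subsection{Definition and consistency of a preliminary estimator}
Write $\Delta b_j=b_j-b_{j+1}$ and $w_j=j^{-3/2-\gamma}$. Define
$$\B=\big\{b:\ K^{-1}\le b_0\le K,\ \ b_j\to0,\ \ |\Delta b_j|\le3Kj^{\overline d-2}\ \mbox{ for }j\ge1\big\},$$
$$\rho(b,b')=\max\Big(|b_0-b'_0|,\ \sup_{j\ge1}|\Delta b_j-\Delta b'_j|/w_j\Big).$$
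Since $j^{\overline d-2}=j^{-\gamma}w_j$, the set $\B$ is compact both for $\rho$ and for $\|\cdot\|$, and $\A$ is a closed subset of it. With $\widetilde M_t(b)=b_0+\sum_{j=1}^{t-1}b_jX_{t-j}$, let $\widehat a$ be a measurable minimizer over $\B$ of
$$\widetilde I_n(b)=\frac1{n_0}\sum_{t=1}^{n_0}\big(|X_t|-\nu-|\widetilde M_t(b)|\big)^2 .$$
For $\nu=0$ this is Bardet's contrast. Put $\widehat I=\widetilde I_n(\widehat a)$ and $\widehat v=n_0^{-1}\sum_{t\le n_0}X_t^2$.

\begin{prop}\label{P1}
We have $\rho(\widehat a,a)=O_\P\big((\log n)^{-\gamma^2/12}\big)$, $\ \widehat I=(1-1/\mu)v+o_\P(1)$ and $\widehat v=v+O_\P(n^{-\gamma/2})$.
\end{prop}

\subsection{Rate and asymptotic normality of the estimator}
Choose an integer $J=J_n$ with $\log n\le J\le n^{(1-\gamma)/2}$. The construction has three steps.

\medskip\noindent{\bf Signs.} Let $\kappa=1/\log\log n$ and $\sgn(0)=1$. For $t>n_0$ define $\widehat M_t=\widetilde M_t(\widehat a)$ and
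$$\widetilde V_t=1+\sum_{j\ge1}w_j\Big|\sum_{i=1}^{j\wedge(t-1)}X_{t-i}\Big|,\qquad \omega_t=\ind\{|\widehat M_t|>\kappa\widetilde V_t\},\qquad Y_t=\sgn(\widehat M_t)(|X_t|-\nu).$$
We shall see that, with probability tending to one, $Y_t$ equals $M_t$ plus a martingale difference at every date where $\omega_t=1$.

\medskip\noindent{\bf Weights.} For $1\le k\le N+1$, let $\tau_k=n_0+(k-1)L$ and $B_k=\{\tau_k+4J+1,\dots,\tau_k+L\}$. Each block has $\ell=L-4J$ elements, and $\Av_k$ denotes the average over $B_k$. The block $B_{N+1}$ contains no data and serves only as notation.

Let $m=\lceil4/\gamma\rceil$. Let $\V^+$ be the space of pairs $f=(q,b)$, where $q$ is a polynomial of degree at most $m$ and $b\in\R^{4J}$. Set
$$f(t)=q(t)+\sum_{j=1}^{4J}b_jX_{t-j},\qquad \langle f,f'\rangle_k=\Av_k(qq')+\widehat v\sum_{j=1}^{4J}b_jb'_j,\qquad |f|_k^2=\langle f,f\rangle_k .$$
Let $\V$ be the subspace where $b_j=0$ for $j>J$. The two instruments
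$$R^{(i)}(t)=J^{-1/2}\sum_{2^{i-1}J<j\le2^iJ}X_{t-j},\qquad i=1,2,$$
are elements of $\V^+$ orthogonal to $\V$.

Put $N'=N-\lceil\log n\rceil$, $\chi_k=\ind\{k\le N'\}$, $\mathcal T=\bigcup_{k\le N'}B_k$ and $n'=N'\ell\sim n/2$. For $R=R^{(i)}$, the weights $W_t=W_t^{(i)}$ vanish outside $B_1\cup\dots\cup B_N$. On these blocks they are defined recursively, together with elements $g_1=0,g_2,\dots,g_{N+1}$ of $\V$, by
\begin{align}
\ell\,\langle g_k,f\rangle_k&=\sum_{s\le\tau_k}W_sf(s)\qquad\mbox{for all }f\in\V,\label{defg}\\
W_t&=\omega_t\big(\chi_kR(t)-g_k(t)\big)\qquad\mbox{for }t\in B_k.\label{defW}
\end{align}
Thus each block tries to cancel the correlation with $\V$ left by the earlier blocks. The element $g_k$ is $\F_{\tau_k}$-measurable, and $W_t$ is $\F_{t-1}$-measurable.

\medskip\noindent{\bf Estimating equation.} For $\delta\in\mathcal D=[0,1/2-\gamma]$, let
$$T_t(\delta)=J^{-1/2}\sum_{J<j<t}(j/J)^{\delta-1}X_{t-j},$$
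$$H_i(\delta)=\frac1{n'}\sum_tW_t^{(i)}T_t(\delta),\qquad U_i=\frac1{n'}\sum_tW_t^{(i)}Y_t .$$
The estimator $\widehat d=\widehat d(J)$ is the solution in $\mathcal D$ of
\begin{equation}\label{est}
H_2(\delta)/H_1(\delta)=U_2/U_1,
\end{equation}
and is set to $0$ if there is no unique solution. Its estimated variance is
$$\widehat s^{\,2}=\frac{\widehat I\,\widehat v\,(1+2\cdot4^{-\widehat d})}{n'\,U_1^2\log^22}.$$

\begin{theo}\label{T1}
For $a\in\A$ and $\log n\le J\le n^{(1-\gamma)/2}$,
\begin{equation}\label{rate}
\widehat d-d=O_\P\big(J^{-\beta}+J^{1/2-d}n^{-1/2}\big).
\end{equation}
If in addition $n/J^{1+2\beta-2d}\to0$, then both
$$\sqrt{\frac{nJ^{2d-1}}{2\Sigma}}\;(\widehat d-d)\qquad\mbox{and}\qquad\frac{\widehat d-d}{\widehat s}$$
converge in law to $\mathcal N(0,1)$, where
$$\Sigma=\Big(1-\frac1\mu\Big)\frac{d^2\,(1+2\cdot4^{-d})}{c^2\,(2^d-1)^2\log^22}.$$
\end{theo}

Confidence intervals can be formed without knowing $\beta$.

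\begin{cor}\label{C1}
With $J=\lfloor n^{(1-\gamma)/2}\rfloor$, the interval $\widehat d\pm z_{1-\alpha/2}\,\widehat s$ has asymptotic coverage $1-\alpha$ uniformly over $\A$. Here $z_{1-\alpha/2}$ is the standard normal quantile.
\end{cor}

The best $J$ in \eqref{rate} depends on $d$, but it can be estimated.

\begin{cor}\label{C2}
Let $\widehat d_0=\widehat d(\lfloor n^{1/(1+2\beta)}\rfloor)$. Let $\widehat J$ be the largest power of $2$ not exceeding $\min\big(n^{1/(1+2\beta-2\widehat d_0)},\,n^{(1-\gamma)/2}\big)$. Then, uniformly over $\A$,
$$\widehat d(\widehat J)-d=O_\P\big(n^{-\beta/(1+2\beta-2d)}\big).$$
\end{cor}

\begin{remark}\rm
In the examples of Section \ref{S2} the rate is $n^{-1/(3-2d)}$, which improves as the memory gets stronger. For Gaussian series, a second order condition of order $\beta$ on the spectral density gives the minimax rate $n^{-\beta/(1+2\beta)}$ (Giraitis {\it et al.}, 1997). The two classes are different. The gain in the exponent arises because here the input $(X_t)$ of the long memory filter is itself observed.
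\end{remark}

\subsection{Optimality of the rate}
\begin{theo}\label{T2}
Suppose that $\xi_0$ is Gaussian and $\nu>0$. Let $d\in[\underline d,\overline d)$ be such that $c^2\sum_{j\ge1}j^{2d-2}<r$ for some $c$ with $K^{-1}<|c|<K$. Then there is $\varepsilon>0$ such that
$$\liminf_{n\to\infty}\ \inf_{\check d}\ \sup_{a\in\A,\ |d(a)-d|\le1/\log n}\P_a\big(|\check d-d(a)|\ge\varepsilon\,n^{-\beta/(1+2\beta-2d)}\big)\ge\frac13,$$
where the infimum is over all estimators based on $(X_1,\dots,X_n)$.
\end{theo}

\begin{remark}\rm
The rate of Corollary \ref{C2} is therefore minimax for every $\nu>0$, with no logarithmic loss. For $\nu=0$, Theorem \ref{T1} and its corollaries hold in full, but we prove no matching lower bound. The conditional law then degenerates at the zeros of $M_t$, and a faster rate may be possible. We do not treat $\beta<1$, and Corollary \ref{C2} uses $\beta$. Finally, $\kappa$, $N$ and $m$ are chosen to keep the proofs short, and we make no claim about finite samples.
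\end{remark}

\section{Proofs}\label{S4}
Constants $C$ depend only on $K,r,\underline d,\overline d,\beta,\nu$ and the law of $\xi_0$, and $n$ is taken large. We use the following inequality for martingale differences $(Z_j)$ (Rio, 2009):
\begin{equation}\label{rio}
\Big\|\sum_jZ_j\Big\|_4^2\le3\sum_j\|Z_j\|_4^2 .
\end{equation}
Let $S_{t,j}=X_{t-1}+\dots+X_{t-j}$ and define
$$V_t=1+\sum_{j\ge1}w_j|S_{t,j}|,\qquad \Pi=\sum_{i\ge0}(n_0+i)^{\overline d-2}|S_{1,i+1}| .$$
For $b\in\ell^2$ put $M_t(b)=b_0+\sum_{j\ge1}b_jX_{t-j}$. For $b\in\B$, summation by parts gives $M_t(b)=b_0+\sum_j\Delta b_jS_{t,j}$, and we use this version. Put $\Phi_t(b)=(|X_t|-\nu-|M_t(b)|)^2$.

Given a date $\tau$, a star marks a variable recomputed after $(\xi_s)_{s\le\tau}$ has been replaced by an independent copy. Starred variables have the original law and are independent of $\F_\tau$. Let
$$D_t=|X_t-X_t^*|+\sum_{j\ge1}w_j|S_{t,j}-S^*_{t,j}| .$$
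Then $|V_t-V_t^*|\le D_t$, and $|M_t(b)-M_t^*(b)|\le3KD_t$ for $b\in\B$.

\begin{lem}\label{L1}
\begin{enumerate}
\item For $a\in\A$, \eqref{model} has a unique stationary causal solution in $L^4$, with $\|X_0\|_4\le C$ and $v\ge K^{-2}$. The maps $a\mapsto X_0$ and $a\mapsto M_0$ are Lipschitz from $(\A,\|\cdot\|)$ to $L^4$. In particular, $\sigma_0^4$ is uniformly integrable over $\A$.
\item For $b,b'\in\B$ we have $|M_t(b)|\le3KV_t$ and $|M_t(b)-M_t(b')|\le\rho(b,b')V_t$, and likewise for $\widetilde M_t$ and $\widetilde V_t$. Moreover $\|V_t\|_4\le C$, $\E\Pi\le Cn^{-2\gamma}$, $\sup_{t>n_0}|M_t-\widetilde M_t(a)|\le3K\Pi$, and
$$\|V_t-\widetilde V_t\|_4+\Big\|\sup_{b\in\B}|M_t(b)-\widetilde M_t(b)|\Big\|_4\le Ct^{-\gamma}.$$
\item We have $\|D_t\|_4\le C$, and $h^{-1}\sum_{t=\tau+1}^{\tau+h}\|D_t\|_4\le Ch^{-\gamma}$ for all $h\ge1$.
\item If $G_t$ is $X_t^2$, $\sigma_t^2$, or $\Phi_t(b)$ with $b\in\B$, then $\big\|h^{-1}\sum_{t=1}^hG_t-\E G_0\big\|_2\le Ch^{-\gamma/2}$.
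\end{enumerate}
\end{lem}

\begin{proof}[Proof of Lemma \ref{L1}]
1. The function $Q$ is $1$-Lipschitz. By \eqref{rio}, the right side of \eqref{model} is therefore a contraction with constant $\sqrt\lambda$ on the stationary causal martingale differences in $L^4$. This gives existence, uniqueness, the moment bound and the Lipschitz dependence on $a$. Also $v\ge(\E M_0)^2=a_0^2$. Uniform integrability follows from the compactness of $\A$.

2. The pathwise bounds follow from summation by parts. By \eqref{rio}, a sum of at most $j$ consecutive $X_s$ has $L^4$ norm at most $C\sqrt j$, and $w_j\sqrt j=j^{-1-\gamma}$. Setting $X_s=0$ for $s\le0$ changes $S_{t,j}$ only when $j\ge t$. These facts give the moment bounds. Finally, $M_t-\widetilde M_t(a)=\sum_{i\ge0}\Delta a_{t+i}S_{1,i+1}$.

3. Take $\tau=0$ and $y_t=\|X_t-X_t^*\|_4^2\le C$. For $t\ge1$, \eqref{rio} gives $y_t\le3\|\xi_0\|_4^2\sum_ja_j^2y_{t-j}$. Since $\sum_{j\ge t}a_j^2\le Ct^{-4\gamma}$, summing over $t\le h$ yields
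$$(1-\lambda)\sum_{t=1}^hy_t\le Ch^{1-4\gamma}.$$
Using \eqref{rio} again,
$$\frac1h\sum_{t=1}^h\|S_{t,j}-S_{t,j}^*\|_4^2\le Cj\,\min\big(1,\ j/h+h^{-4\gamma}\big).$$
We conclude by Minkowski's inequality and $\sum_jj^{-1-\gamma}\min(1,\sqrt{j/h}+h^{-2\gamma})\le Ch^{-\gamma}$.

4. With $\tau=0$ and $t\ge1$, we have $|\mathrm{Cov}(G_0,G_t)|=|\E[G_0(G_t-G_t^*)]|\le C\|D_t\|_4$. Now apply 3.
\end{proof}

\begin{lem}\label{L2}
For $a\in\A$ and every nonzero $u\in\ell^2$, $\P(M_0(u)=0)=0$. Moreover, $\pi(x):=\sup_{a\in\A}\P(|M_0|\le x)\to0$ as $x\downarrow0$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{L2}]
The first claim is trivial if $u_j=0$ for all $j\ge1$. Otherwise let $j\ge1$ be the first index with $u_j\ne0$. Then $M_0(u)-u_j\xi_{-j}Q(M_{-j})$ is $\F_{-j-1}$-measurable. As $\xi_{-j}$ has no atoms,
$$\P\big(M_0(u)=0,\ \sigma_{-j}>0\big)=0 .$$
This settles the case $\nu>0$.

If $\nu=0$, first take $u=a$. Then $\{M_0=0\}\subset\{M_{-j}=0\}$ almost surely. The two events have the same probability, so they coincide almost surely, and ergodicity of the $j$-fold shift makes them trivial. Since $\E M_0=a_0>0$, they are null. Hence $\sigma_{-j}>0$ almost surely, and the claim follows for every $u$.

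The statement on $\pi$ follows from the case $u=a$, the compactness of $\A$ and the continuity of $a\mapsto M_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
{\bf 1.} Since $\E|\xi_0|=1$, we have, as in Bardet (2021),
$$I(b):=\E\Phi_0(b)=(1-1/\mu)v+\E\big(|M_0(b)|-|M_0|\big)^2 .$$
We show that
\begin{equation}\label{curv}
I(b)-I(a)\ge C^{-1}\|b-a\|^2\qquad\mbox{for }a\in\A,\ b\in\B.
\end{equation}
Let $x=\|b-a\|$ and $Z=M_0(b-a)$. Then $\E Z^2\ge K^{-2}x^2$ and $\|Z\|_4\le Cx$. On $\{|Z|\le|M_0|\}$ we have $(|M_0(b)|-|M_0|)^2=Z^2$, and the complementary event has probability at most $\pi(\sqrt x)+Cx$. By the Cauchy--Schwarz inequality,
$$I(b)-I(a)\ge x^2\Big(K^{-2}-C\big(\pi(\sqrt x)+x\big)^{1/2}\Big).$$
This proves \eqref{curv} for $x\le x_0$, with some $x_0>0$.

If $b\ne a$, then $M_0(b)^2-M_0^2=M_0(b-a)M_0(b+a)$ is almost surely nonzero by Lemma \ref{L2}, because $a_0+b_0>0$. So $I(b)-I(a)$ is positive and jointly continuous on the compact set $\{(a,b):\|b-a\|\ge x_0\}$, and \eqref{curv} follows.

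{\bf 2.} To build an $\varepsilon$-net of $(\B,\rho)$, only $b_0$ and the $\Delta b_j$ with $j\le(6K/\varepsilon)^{1/\gamma}$ need be discretized. For $\varepsilon=(\log n)^{-\gamma/2}$ there is thus a net of cardinality $n^{o(1)}$. By Lemma \ref{L1},
$$|\Phi_t(b)-\Phi_t(b')|\le C\rho(b,b')V_t(V_t+|X_t|),$$
and replacing $M_t$ by $\widetilde M_t$ changes $\Phi_t$, uniformly in $b$, by at most $Ct^{-\gamma}$ in $L^1$. Applying part 4 of that lemma on the net, we obtain
$$\E\sup_{b\in\B}|\widetilde I_n(b)-I(b)|\le C\varepsilon+n^{o(1)-\gamma/2}\le C\varepsilon .$$
This gives the claim on $\widehat I$ and, with \eqref{curv}, $\|\widehat a-a\|=O_\P((\log n)^{-\gamma/4})$.

{\bf 3.} If $x=\|b-b'\|$, then $|\Delta b_j-\Delta b_j'|/w_j\le\min(2xj^2,6Kj^{-\gamma})$. Splitting at $j=x^{-1/3}$ gives $\rho(b,b')\le Cx^{\gamma/3}$, whence the rate for $\rho(\widehat a,a)$. The claim on $\widehat v$ is part 4 of Lemma \ref{L1}.
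\end{proof}

We now introduce the events on which the weights are analysed. Let
$$\Omega_0=\{\rho(\widehat a,a)\le\kappa/2,\ \ 3K\Pi\le\kappa/2,\ \ |\widehat v-v|\le\kappa\}\in\F_{n_0}.$$
On $\Omega_0$, Lemma \ref{L1} and $\widetilde V_t\ge1$ give $|\widehat M_t-M_t|\le\kappa\widetilde V_t$ for all $t>n_0$. Put $e_t=\sgn(\widehat M_t)\,\sigma_t(|\xi_t|-1)$, which is a martingale difference for $t>n_0$. Then, on $\Omega_0$,
\begin{equation}\label{lin}
\omega_t=1\ \Longrightarrow\ Y_t=M_t+e_t,\qquad\qquad \omega_t=0\ \Longrightarrow\ |M_t|\le2\kappa\widetilde V_t .
\end{equation}

After rescaling time by $L$, equivalence of norms on polynomials of degree at most $m$ gives
\begin{equation}\label{poly}
\max_{B_k}|q|\le C\,\Av_k(q^2)^{1/2}\qquad\mbox{and}\qquad |f|_k\le C|f|_{k+1}.
\end{equation}
Let $\phi_0,\dots,\phi_m$ be orthonormal polynomials for $\Av_k$. Let $\Gamma_k$ be the event that the empirical Gram matrix on $B_k$ of $(\phi_0(t),\dots,\phi_m(t),X_{t-1},\dots,X_{t-4J})$ is within $\kappa$ of $\mathrm{diag}(I_{m+1},vI_{4J})$ in operator norm. On $\Omega_0\cap\Gamma_k$,
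\begin{equation}\label{gram}
|\Av_k(ff')-\langle f,f'\rangle_k|\le C\kappa|f|_k|f'|_k\qquad\mbox{for all }f,f'\in\V^+ .
\end{equation}
Write $\E_k=\E[\,\cdot\mid\F_{\tau_k}]$. Using the coupling at $\tau=\tau_k$, let $\Xi_k$ be the event
$$\frac1L\sum_{t=\tau_k+1}^{\tau_k+L}\E_k\big[D_t+D_t^4+|V_t-\widetilde V_t|\big]\le\kappa .$$
For $1\le k\le N$ set
$$\Omega_k=\Omega_0\cap\bigcap_{l\le k}\Xi_l\cap\bigcap_{l<k}\Gamma_l\ \in\F_{\tau_k},$$
and let $\Omega_{N+1}=\Omega_N\cap\Gamma_N$. Finally, put $\eta=(\pi(3\sqrt\kappa)+\sqrt\kappa)^{1/2}$, which tends to $0$.

\begin{lem}\label{L3}
We have $\P(\Omega_{N+1})\to1$. On $\Omega_k$, for $1\le k\le N$ and every $\F_{\tau_k}$-measurable $f\in\V^+$,
\begin{equation}\label{cond}
\E_k\Av_k(\sigma^4)\le C,\qquad \E_k\Av_k(f^4)\le C|f|_k^4,\qquad \E_k\Av_k(1-\omega)\le C\eta^2 .
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{L3}]
1. Proposition \ref{P1} and Lemma \ref{L1} give $\P(\Omega_0)\to1$ and $\P(\Xi_k^c)\le CL^{-\gamma}/\kappa$.

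Each off-diagonal entry of the Gram matrix that involves $X$ is an average of martingale differences bounded in $L^2$. The off-diagonal part therefore has expected Frobenius norm at most $CJ/\sqrt L$. The diagonal entries $\Av_k(X_{\cdot-j}^2)$ all differ from $\Av_k(X^2)$ by at most $\ell^{-1}$ times the sum of the same $8J$ boundary terms $X_s^2$. Hence
$$\P(\Gamma_k^c)\le C\big(J/\sqrt L+L^{-\gamma/2}\big)/\kappa .$$
Now $NJ/\sqrt L\le Cn^{-\gamma/8}$ and $NL^{-\gamma/2}\le Cn^{-\gamma/8}$, so a union bound gives $\P(\Omega_{N+1})\to1$.

2. On $\Xi_k$, the inequality $|X_s|\le|X_s^*|+D_s$ gives $L^{-1}\sum_{s=\tau_k+1}^{\tau_k+L}\E_kX_s^4\le C$. The first bound in \eqref{cond} follows, since $\E_k\sigma_s^4\le\E_kX_s^4$.

For $t\in B_k$, the dates $t-1,\dots,t-4J$ are all later than $\tau_k$. So \eqref{rio}, applied conditionally, and the Cauchy--Schwarz inequality give
$$\E_k\Big(\sum_jb_jX_{t-j}\Big)^4\le9\|b\|^2\sum_jb_j^2\,\E_kX_{t-j}^4 .$$
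Averaging over $B_k$ and using \eqref{poly} gives the second bound.

By \eqref{lin}, $\omega_t=0$ forces $|M_t|\le2\sqrt\kappa$ or $\widetilde V_t>\kappa^{-1/2}$. Thus
$$1-\omega_t\le\ind\{|M_t^*|\le3\sqrt\kappa\}+3K\kappa^{-1/2}D_t+\sqrt\kappa\,\big(V_t^*+D_t+|V_t-\widetilde V_t|\big).$$
The third bound follows because the starred variables are independent of $\F_{\tau_k}$.
\end{proof}

\begin{lem}\label{L4}
Let $R$ be $R^{(1)}$ or $R^{(2)}$, let $W_t^0=R(t)\ind\{t\in\mathcal T\}$, and let $x_k=\E[\,|g_k|_k^2\,\ind_{\Omega_k}]$. Then $\max_kx_k\le C\eta$, $x_{N+1}=o(n^{-2})$, and
\begin{equation}\label{close}
\sum_t(W_t-W_t^0)^2(1+\sigma_t^2)=o_\P(n).
\end{equation}
\end{lem}

\begin{proof}[Proof of Lemma \ref{L4}]
1. Let $h=\chi_kR-g_k\in\V^+$. It is $\F_{\tau_k}$-measurable, and $|h|_k^2\le C\chi_k+|g_k|_k^2$ on $\Omega_0$. Since $R$ is orthogonal to $\V$, \eqref{defg} and \eqref{defW} give, for $f\in\V$,
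\begin{align*}
\langle g_{k+1},f\rangle_{k+1}&=\langle g_k,f\rangle_k+\Av_k(\omega hf)\\
&=\big[\Av_k(hf)-\langle h,f\rangle_k\big]-\Av_k\big((1-\omega)hf\big).
\end{align*}
Take $f=g_{k+1}$. By \eqref{poly}, \eqref{gram} and the Cauchy--Schwarz inequality, on $\Omega_k\cap\Gamma_k$,
$$|g_{k+1}|_{k+1}^2\le C\kappa^2|h|_k^2+C\,\Av_k\big((1-\omega)h^2\big).$$
On $\Omega_k$, \eqref{cond} gives $\E_k\Av_k((1-\omega)h^2)\le C\eta|h|_k^2$. Therefore
$$x_1=0,\qquad x_{k+1}\le C\eta\,(x_k+\chi_k).$$
As $\eta\to0$, this gives $\max_kx_k\le C\eta$. Since $\chi_k=0$ on the last $\lceil\log n\rceil$ blocks, we also get $x_{N+1}\le(C\eta)^{\log n}=o(n^{-2})$.

2. On $B_k$ we have $W_t-W_t^0=-\omega_tg_k(t)-(1-\omega_t)\chi_kR(t)$. Put $Z_t=1+\sigma_t^2$. By \eqref{cond},
$$\E[\ind_{\Omega_k}\Av_k(g_k^2Z)]\le Cx_k .$$
Using also $\|R(t)\|_4\le C$, for every $A>0$ we have
$$\E\big[\ind_{\Omega_k}\Av_k((1-\omega)R^2Z)\big]\le CA\eta+C\,\|Z_0\ind\{Z_0>A\}\|_2 .$$
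The last term tends to $0$ as $A\to\infty$, uniformly over $\A$, by Lemma \ref{L1}. Summing over $k$ and using $\P(\Omega_{N+1})\to1$ proves \eqref{close}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
We work on $\Omega_{N+1}$ and proceed in four steps. Let $\zeta_i=\frac1{n'}\sum_{t\in\mathcal T}R^{(i)}(t)e_t$.

\medskip\noindent{\bf 1.} We first prove that
\begin{equation}\label{exp}
U_i=cJ^{d-1/2}H_i(d)+\zeta_i+O_\P(J^{d-1/2-\beta})+o_\P(n^{-1/2}).
\end{equation}
Since $W_t=0$ when $\omega_t=0$, \eqref{lin} gives $W_tY_t=W_t(M_t+e_t)$. Decompose
$$M_t=cJ^{d-1/2}T_t(d)+f_a(t)+u_t+p(t),$$
where $f_a=(a_0,(a_j)_{j\le J})\in\V$ and
$$u_t=\sum_{j>J}(a_j-cj^{d-1})X_{t-j},\qquad p(t)=c\sum_{j\ge t}j^{d-1}X_{t-j}.$$

{\it Term $f_a$.} By \eqref{defg} and Lemma \ref{L4}, $\sum_tW_tf_a(t)=\ell\langle g_{N+1},f_a\rangle_{N+1}=o_\P(1)$.

{\it Term $u$.} By \eqref{class}, $\E u_t^2\le CJ^{2d-1-2\beta}$. By \eqref{close}, $\sum_tW_t^2=O_\P(n)$. Hence $\sum_tW_tu_t=O_\P(nJ^{d-1/2-\beta})$.

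{\it Term $p$.} This is the contribution of the unobserved past. It is of order $n^{d-1/2}$, which exceeds $n^{-1/2}$, so it has to be cancelled. The formula
$$p(t)=c\sum_{i\ge0}\big((t+i)^{d-1}-(t+i+1)^{d-1}\big)S_{1,i+1}$$
extends $p$ to real $t\ge n_0$, with $|p(t)|\le C\Pi$ and $|p^{(m+1)}(t)|\le Cn^{-m-1}\Pi$. Let $q_k$ be the Taylor polynomial of $p$ of degree $m$ at $\tau_k$. On $[\tau_k,\tau_k+2L]$,
$$|p-q_k|\le C(L/n)^{m+1}\Pi\le C\Pi/n .$$
In particular, $|q_{k-1}-q_k|_k\le C\Pi/n$ and $|q_N|_{N+1}\le C\Pi$. By \eqref{defg},
$$\sum_{t\in B_k}W_tq_k(t)=\ell\langle g_{k+1},q_k\rangle_{k+1}-\ell\langle g_k,q_k\rangle_k .$$
Summing over $k$, we get
$$\Big|\sum_tW_tp(t)\Big|\le C\Pi\Big(\ell\,|g_{N+1}|_{N+1}+\frac\ell n\sum_{k\le N}|g_k|_k+\frac1n\sum_t|W_t|\Big)=o_\P(1).$$

{\it Term $e$.} The martingale $\sum_t(W_t-W_t^0)e_t$ has predictable quadratic variation $(\mu-1)\sum_t(W_t-W_t^0)^2\sigma_t^2$, which is $o_\P(n)$ by \eqref{close}. By Lenglart's inequality it is $o_\P(\sqrt n)$. This completes the proof of \eqref{exp}.

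\medskip\noindent{\bf 2.} Let $\psi_i(\delta)=\int_{2^{i-1}}^{2^i}x^{\delta-1}dx$, so that $\psi_1(\delta)=(2^\delta-1)/\delta$ and $\psi_2(\delta)=2^\delta\psi_1(\delta)$. We prove that
\begin{equation}\label{C1conv}
\sup_{\delta\in\mathcal D}\Big(|H_i(\delta)-v\psi_i(\delta)|+|H_i'(\delta)-v\psi_i'(\delta)|\Big)=o_\P(1).
\end{equation}
Since $\sup_{\mathcal D}|F|\le C\int_{\mathcal D}(|F|+|F'|)$, it suffices to show that the derivatives of $H_i-v\psi_i$ of orders $l=0,1,2$ tend to $0$ in $L^1(\mathcal D)$, in probability. We have
$$\partial_\delta^lT_t(\delta)=\sum_{J<j<t}b_jX_{t-j},\qquad b_j=J^{-1/2}(j/J)^{\delta-1}\log^l(j/J),$$
and $\|b\|\le C$ uniformly on $\mathcal D$. By \eqref{close} and the Cauchy--Schwarz inequality, $W$ may be replaced by $W^0$.

The lags $j>4J$ contribute $\frac1{n'}\sum_{t\in\mathcal T}R^{(i)}(t)F_t$, where $F_t$ is $\F_{t-4J-1}$-measurable and $\|F_t\|_4\le C$. Since $\E[R^{(i)}(t)\mid\F_{t-4J-1}]=0$, the summands are centered, and uncorrelated at distances at least $4J$. This contribution has second moment at most $CJ/n$, uniformly in $\delta$.

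By \eqref{gram}, the lags $j\le4J$ contribute
$$vJ^{-1/2}\sum_{2^{i-1}J<j\le2^iJ}b_j+O(\kappa)=v\,\psi_i^{(l)}(\delta)+O(\kappa+1/J),$$
again uniformly in $\delta$. This proves \eqref{C1conv}.

\medskip\noindent{\bf 3.} Next we show that
\begin{equation}\label{clt}
\Big(\frac{n'}{(1-1/\mu)v^2}\Big)^{1/2}(\zeta_1,\zeta_2)\ \xrightarrow{\ \mathcal L\ }\ \mathcal N\big(0,\mathrm{diag}(1,2)\big).
\end{equation}
The predictable covariation of $\sqrt{n'}\zeta_i$ and $\sqrt{n'}\zeta_{i'}$ is
$$\frac{\mu-1}{n'}\sum_{t\in\mathcal T}R^{(i)}(t)R^{(i')}(t)\,\sigma_t^2 .$$
Cut each block into windows of length $h=\lfloor\sqrt J\rfloor$, leaving at most $h$ dates over. If $s$ and $t$ lie in the same window, then $\|R^{(i)}(t)-R^{(i)}(s)\|_4\le C\sqrt{h/J}$. By Lemma \ref{L1}, the mean of $\sigma_t^2-\E\sigma_0^2$ over a window has $L^2$ norm at most $Ch^{-\gamma/2}$. So $\sigma_t^2$ may be replaced by $\E\sigma_0^2=v/\mu$, at a cost of $O(\sqrt{h/J}+h^{-\gamma/2}+h/\ell)=o(1)$ in $L^1$.

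By \eqref{gram}, the covariation then equals $(1-1/\mu)v^2\,2^{i-1}\ind\{i=i'\}+o_\P(1)$. The variables $R^{(i)}(t)^2e_t^2$ are uniformly integrable, because $\|R^{(i)}(t)\|_4\le C$ and the $e_t^4$ are uniformly integrable. This gives the Lindeberg condition, and \eqref{clt} follows from the central limit theorem for martingale arrays.

\medskip\noindent{\bf 4.} Put $F=H_2/H_1$. By \eqref{C1conv}, $F(\delta)\to2^\delta$ in $C^1(\mathcal D)$, in probability. Since $n^{-1/2}=o(J^{d-1/2})$, steps 1 to 3 give
$$U_1=cJ^{d-1/2}v\psi_1(d)\,(1+o_\P(1)),$$
$$\frac{U_2}{U_1}-F(d)=\frac{\zeta_2-2^d\zeta_1+O_\P(J^{d-1/2-\beta})+o_\P(n^{-1/2})}{U_1}=o_\P(1).$$
The point $d$ is at distance at least $\min(\underline d,\gamma)$ from the ends of $\mathcal D$. Hence, with probability tending to one, \eqref{est} has a unique solution, and this solution is consistent. By the mean value theorem,
$$\widehat d-d=\frac{\zeta_2-2^d\zeta_1+O_\P(J^{d-1/2-\beta})+o_\P(n^{-1/2})}{(2^d\log2+o_\P(1))\,U_1}.$$
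This gives \eqref{rate}.

If $n/J^{1+2\beta-2d}\to0$, the $O_\P$ term is $o_\P(n^{-1/2})$. By \eqref{clt}, $\sqrt{n'}(\zeta_2-2^d\zeta_1)$ is asymptotically normal with variance $(1-1/\mu)v^2(2+4^d)$. This gives the first limit law. The second follows from Proposition \ref{P1} and Slutsky's lemma.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C1}]
We have $1+2\beta-2d\ge2+4\gamma$. Since $0<\gamma<1/4$,
\begin{equation}\label{room}
(2+4\gamma)\,\frac{1-\gamma}2=1+\gamma-2\gamma^2>1 .
\end{equation}
So $n/J^{1+2\beta-2d}\to0$ uniformly over $\A$, and Theorem \ref{T1} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C2}]
Let $J^\circ=n^{1/(1+2\beta-2d)}$. By \eqref{room}, $J^\circ=o(n^{(1-\gamma)/2})$. By \eqref{rate}, $\widehat d_0-d=O_\P(n^{-\beta/(1+2\beta)})=o_\P(1/\log n)$. Hence, with probability tending to one, $\widehat J$ is one of the at most four powers of $2$ in $[J^\circ/4,2J^\circ]$. These values are not random, and for each of them \eqref{rate} gives the stated rate.
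\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
{\bf 1.} Take $a_0=1$ and $a_j=cj^{d-1}$ for $j\ge1$. Let $J=\lceil n^{1/(1+2\beta-2d)}\rceil$ and $\delta=\varepsilon_0J^{-\beta}$, with $0<\varepsilon_0\le1$. Define $a'_j=a_j$ for $j\le J$, and $a_j'=a_j(j/J)^\delta$ for $j>J$.

With $c'=cJ^{-\delta}$ and $d'=d+\delta$, we have $a_j'=c'j^{d'-1}$ for $j>J$. For $1\le j\le J$, the inequality $x^\beta\log(1/x)\le1$ on $(0,1]$ gives
$$|a_j'-c'j^{d'-1}|\le|c|\,j^{d-1}\,\delta\log(J/j)\le Kj^{d'-1-\beta}.$$
Moreover,
$$\|a-a'\|^2\le c^2\delta^2\sum_{j>J}j^{2d-2}(j/J)^{2\delta}\log^2(j/J)\le C\delta^2J^{2d-1}\le C\varepsilon_0^2/n .$$
Since $c'\to c$, it follows that $a'\in\A$ for large $n$, with $d(a')=d+\delta$.

{\bf 2.} Construct the solutions $X$ and $X'$ associated with $a$ and $a'$ from the same noise. By convexity, the Kullback--Leibler divergence between the laws of the two samples is at most the mean divergence between their conditional laws given $\F_0$. By the chain rule, this mean is the sum over $t\le n$ of the expected divergences between $\mathcal N(0,\mu\sigma_t^2)$ and $\mathcal N(0,\mu\check\sigma_t^2)$, where $\check\sigma_t=\nu+|\check M_t|$ and
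$$\check M_t=a_0+\sum_{j=1}^{t-1}a'_jX_{t-j}+\sum_{j\ge t}a_j'X'_{t-j}.$$
Each of these divergences is at most
$$\frac12\Big(\frac{\sigma_t}{\check\sigma_t}-\frac{\check\sigma_t}{\sigma_t}\Big)^2\le\frac2{\nu^2}(M_t-\check M_t)^2 .$$
Orthogonality of martingale differences and Lemma \ref{L1} give
$$\|M_t-\check M_t\|_2\le C\|a-a'\|+C\|X_0-X_0'\|_2\le C\|a-a'\| .$$
The total divergence is thus at most $C\varepsilon_0^2$. For small $\varepsilon_0$, Pinsker's inequality bounds the total variation distance by $1/3$. Every estimator then errs by at least $\delta/2$ with probability at least $1/3$, under $a$ or under $a'$. The theorem follows with $\varepsilon=\varepsilon_0/3$.
\end{proof}

\end{document}
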